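\documentclass[12pt]{article}
\usepackage{latexsym,amsfonts,amsmath,amssymb,hyperref}

\newcommand{\EE}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\pa}{\partial}
\newcommand{\no}{\noindent}
\newcommand{\out}{\pa^{\mathrm{out}}_{\HH}}
\def\eps{\varepsilon}
\def\til{\widetilde}
\def\ha{\widehat}
\def\sem{\setminus}
\def\lin{\overline}
\def\vphi{\varphi}
\def\del{\delta}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}{Definition}[section]
\newtheorem{Proposition}{Proposition}[section]
\numberwithin{equation}{section}

\begin{document}
\title{\bf Duality of Chordal SLE by the Method of Moments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Zhan's duality theorem, which identifies the outer
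boundary of certain chordal SLE$(\kappa;\vec\rho)$ hulls, $\kappa>4$, with
SLE$(16/\kappa;\vec{\rho'})$ traces. The two processes are never coupled. Once
the laws are weighted by an exponential of the capacity, the Laurent
coefficients of the final Loewner map have moments of all orders. It\^o's
formula gives the same triangular recursion for these moments in both cases,
and the moments determine the law. The cases with degenerate force points
follow by a limiting argument.
\end{abstract}

\section{Introduction}

For $\kappa>4$ the trace of the Schramm-Loewner evolution SLE$(\kappa)$ touches
itself, and its hulls have interior points. Duplantier predicted that the
boundary of such a hull is a form of SLE$(\kappa')$, where $\kappa'=16/\kappa$.
Dub\'edat (\cite{Dub-rho}) turned the prediction into conjectured identities in
law between SLE$(\kappa;\vec\rho)$ processes.

The first identities of this kind valid for all $\kappa>4$ were proved by Zhan
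(\cite{Zhan}) and Dub\'edat (\cite{Dub-dual}). Both proofs start from a
two-parameter martingale, glue local couplings of the two processes, and pass
to a subsequential limit. A separate study of the ends of the traces then shows
that one process draws the boundary of the other. Miller and Sheffield
(\cite{IG}) obtain duality from the interaction of flow lines and counterflow
lines of a Gaussian free field. A third route, proposed in \cite{Werner}, goes
through the uniqueness of restriction measures weighted by Brownian loop mass.
It was carried out for SLE loops in \cite{BJ}, and chordal uniqueness theorems
are proved in \cite{CG}, \cite{Cai} and \cite{Xie}.

In this paper we prove the main theorem of \cite{Zhan} (Theorem 5.1 there,
Theorem \ref{main} here) by computing with one process at a time. No coupling,
free field or loop measure is needed. The only results about SLE that the proof
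quotes are the existence and basic phases of the trace, and the rule for
M\"obius changes of coordinates.

The closest earlier work is that of Kyt\"ol\"a and Kemppainen (\cite{KK}). They
found polynomial local martingales with the same initial values and the same
final form for two dual processes. For irrational $\kappa$ they concluded that
the moments of the coefficients of the two final Loewner maps agree whenever
they exist. Moments of high order are infinite, so this does not identify the
laws. In a related problem, Kemppainen (\cite{Kem}) suggested inserting a
factor $e^{i\lambda a_1}$ in such moments, where $a_1$ is the capacity
coefficient.

We use a real exponential instead. For a suitable pair of processes, the
lifetime $T$ is the time at which a Brownian motion hits $0$, so weighting by
$e^{-T/2}$ just adds a constant drift. This has two effects. The diameter of
the hull acquires an exponential tail, which makes all moments finite and the
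moment problem determinate. Also, the Loewner map itself becomes the leading
term of the usual martingale observable. The moments can then be found by
induction, for every $\kappa$ and without representation theory. Continuity of
the SLE$(\kappa')$ trace at its end is deduced afterwards from the equality of
the two laws.

Several ingredients are borrowed. The observable (\ref{h}) is the one that
underlies the couplings of SLE with the free field
(\cite{SS}\cite{Dub-GFF}\cite{IG}). Polynomial and Wick-product martingales are
studied in \cite{BB}, \cite{Kyt} and \cite{KM}. Moments of bounded coefficients
are used to identify random conformal maps in \cite{BJ} and \cite{Xie}, and the
latter has a similar induction on the weight of a monomial. Adding a force
point by a change of measure is standard (\cite{SW}).

Section \ref{prelim} lists the facts that we quote and introduces a basic pair
of processes. Section \ref{geom} describes how these processes end. In Section
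\ref{compare} we show that their final Loewner maps have the same law. Section
\ref{dual} deduces the duality theorem. Section \ref{degen}, which is not needed
for that theorem, proves the degenerate versions stated after it in
\cite{Zhan}.

\section{Preliminary}\label{prelim}

\subsection{Loewner maps}
For a continuous real function $\xi$, let $\vphi_t$ solve
$$\pa_t\vphi_t(z)=\frac{2}{\vphi_t(z)-\xi(t)},\qquad \vphi_0(z)=z.$$
A point is \emph{swallowed} when its solution ceases to exist. The points of
the upper half-plane $\HH$ swallowed by time $t$ form the hull $K(t)$. Let
$f_t=\vphi_t^{-1}:\HH\to\HH\sem K(t)$. For $s\le t$, the maps
$\vphi_{s,t}=\vphi_t\circ f_s$ and $f_{s,t}=\vphi_s\circ f_t$ are the
corresponding maps for the driving function $\xi(s+\cdot)$. We write
$K(T^-)=\bigcup_{t<T}K(t)$. If $S\subset\HH$ is bounded, its outer boundary
$\out S$ is the boundary in $\HH$ of the unbounded component of
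$\HH\sem\lin S$.

\begin{Proposition}\label{loewner}
Let $\xi$ be continuous on $[0,t]$, $t>0$. Let $x\in\R$ and
$r=\sqrt t+\max_{s\le t}|\xi(s)-x|$. The following hold with an absolute
constant $c$.\\
(a) We have $r/c\le\sup_{z\in K(t)}|z-x|\le cr$. The maps $\vphi_t$ and $f_t$
move no point by more than $cr$, and extend by reflection to
$\{|z-x|>cr\}$.\\
(b) There is a positive measure $\mu_t$ on $[x-cr,x+cr]$, of mass $2t$ and
without atoms, such that
$$f_t(w)=w+\int\frac{\mu_t(dy)}{y-w}.$$
It is weakly continuous in $t$. If a real point $v>\xi(0)$ is not swallowed by
time $t$, then $\mu_t$ is supported in $(-\infty,\vphi_t(v)]$. The symmetric
statement holds for $v<\xi(0)$.\\
(c) The unbounded component of $\HH\sem\lin{K(t^-)}$ is $f_t(\HH)$.
\end{Proposition}
{\bf Proof.} For (a), see Sections 3.4 and 4.1 of \cite{Law}. Part (b) is the
Nevanlinna representation of $f_t(w)-w$. This function is bounded, has
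nonnegative imaginary part, and is real on $[\vphi_t(v),\infty)$. Part (c) is
Carath\'eodory's kernel theorem. $\Box$

\subsection{Chordal SLE}
A chordal SLE$(\kappa;\rho_1,\dots,\rho_N)$ process started from
$(x;p_1,\dots,p_N)$ is driven by the solution of
$$d\xi(t)=\sqrt\kappa\,dB(t)+\sum_k\frac{\rho_k\,dt}{\xi(t)-p_k(t)},\qquad
dp_k(t)=\frac{2\,dt}{p_k(t)-\xi(t)},$$
with $\xi(0)=x$ and $p_k(0)=p_k$, on its maximal interval $[0,T)$. Here $B$ is
a Brownian motion, and a force point at $\infty$ contributes nothing.

As in \cite{Zhan}, there may also be degenerate force points $x^+$ and $x^-$,
with forces at least $\kappa/2-2$. The equations then hold in integral form,
these points are distinct from $\xi(t)$ for $0<t<T$, and the other force points
are added by Girsanov's theorem (see \cite{LSW-res}\cite{SS}). Degenerate force
points matter only for Section \ref{degen}.

\begin{Proposition}\label{sle}
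(a) Almost surely $f_t$ extends continuously to $\lin\HH$ for all $t<T$, and
the trace $\beta(t)=f_t(\xi(t))$ is continuous on $[0,T)$. If $\kappa\le4$,
then a.s.\ $\beta$ is simple, $K(t)=\beta((0,t])\subset\HH$, and for each
rational $s\in[0,T)$ the flow $\vphi_{s,t}$, $s\le t<T$, swallows no point of
$\R\sem\{\xi(s)\}$.\\
(b) Suppose $\sum_k\rho_k=\kappa-6$, and let $W$ be a M\"obius automorphism of
$\HH$ with $W(x)\ne\infty$. Up to a time-change, $W$ maps the process to the
one with the same forces started from the image points. Here the first process
is stopped if it swallows $W^{-1}(\infty)$, and the second if it swallows
$W(\infty)$.
\end{Proposition}
{\bf Proof.} Without forces, (a) is proved in \cite{RS}, and in \cite{LSW-UST}
for $\kappa=8$. Girsanov's theorem extends it to non-degenerate force points.
For a degenerate start, apply it from a time $s>0$ onwards, and note that $f_s$
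tends uniformly to the identity as $s\to0$. Part (b) is Theorem 3 of
\cite{SW}; the It\^o computation given there also applies to degenerate force
points. $\Box$

\subsection{The basic pair}
Fix $\kappa>4$, and let $\kappa_1=\kappa'=16/\kappa$ and $\kappa_2=\kappa$. Put
$$b_1=-\frac1{\sqrt{\kappa_1}},\qquad b_2=\frac1{\sqrt{\kappa_2}},\qquad
b_3=-b_1-b_2>0 .$$
The relation $\kappa_1\kappa_2=16$ says that $4b_1b_2=-1$. So for $j=1,2$,
\begin{equation}\label{b}
\frac{2b_{3-j}}{b_j}=-\frac{\kappa_j}2,\qquad
\frac{2b_3}{b_j}=\frac{\kappa_j}2-2,\qquad 2b_j-\frac1{2b_j}=-2b_3 .
\end{equation}

Fix $x_1<x_2$ and $x_3\in[x_1,x_2]$, where the endpoints are read as $x_1^+$
and $x_2^-$. For $j=1,2$, the \emph{$j$-th basic process} is the
SLE$(\kappa_j;-\frac{\kappa_j}2,\frac{\kappa_j}2-2)$ process started from
$(x_j;x_{3-j},x_3)$. We treat one process at a time, and omit the index $j$
from $\xi$, $\vphi_t$, $T$ and the law $\PP$. Let $X_j=\xi$, and for $k\ne j$
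let $X_k$ be the force point process started at $x_k$. Thus
$X_1\le X_3\le X_2$. By (\ref{b}), after changing the sign of $B$ when $j=1$,
\begin{equation}\label{sde}
b_j\,dX_j=dB+\sum_{k\ne j}\frac{2b_k\,dt}{X_j-X_k};\qquad
dX_k=\frac{2\,dt}{X_k-X_j},\quad k\ne j .
\end{equation}
The drifts cancel in the sum
\begin{equation}\label{Y}
Y:=\sum_{k=1}^3b_kX_k=|b_1|(X_3-X_1)+b_2(X_2-X_3).
\end{equation}
So $Y=Y(0)+B$, and $Y(0)>0$ does not depend on $j$.

\section{Geometric Properties}\label{geom}

\begin{Definition}
Consider an SLE$(\kappa_j;\vec\rho)$ process started at $x_j$ that has
$x_{3-j}$ among its force points, and define $X_1$ and $X_2$ as above. We say
that the process \emph{closes up} if a.s.\ $T<\infty$ and $X_1(t)$, $X_2(t)$
tend to a common finite limit as $t\to T$.
\end{Definition}

In that case $\xi$ extends continuously to $[0,T]$, so $\vphi_T$, $f_T$ and
$\mu_T$ are defined. By Proposition \ref{loewner}, $K(T^-)$ is bounded and
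\begin{equation}\label{outer}
\out K(T^-)=\HH\cap\pa f_T(\HH).
\end{equation}

\subsection{Lifetime and size}

\begin{Lemma}\label{size}
Each basic process closes up. The formula $d\QQ=e^{Y(0)-T/2}\,d\PP$ defines a
probability measure, under which $\til B(t)=B(t)+t$ is a Brownian motion up to
time $T$. Moreover,
$$R:=\sqrt T+\max_k\sup_{t<T}|X_k(t)|$$
satisfies $\EE_\QQ[e^{\eps R}]<\infty$ for some $\eps>0$.
\end{Lemma}
{\bf Proof.} Let $\tau$ be the first zero of $Y(0)+B$, and extend $Y$ to
$[0,\tau]$ by this formula. By (\ref{Y}), $Y$ is comparable to $X_2-X_1$ on
$[0,T)$, so $T\le\tau<\infty$. We first define $\QQ$ with $\tau$ in place of
$T$. Its density is $e^{-B(\tau)-\tau/2}$, which has mean $1$ because
$\EE[e^{-\tau/2}]=e^{-Y(0)}$. By Girsanov's theorem, $\til B$ is a
$\QQ$-Brownian motion up to time $\tau$, and $dY=d\til B-dt$.

Let $A(t)=\int_0^tds/Y(s)$ and $Y^*=\max_{[0,\tau]}Y$. Under $\QQ$, the process
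$e^{2Y}$ has no drift, and the drift of $(1+\sqrt Y)e^{A/8}$ is
$$-\tfrac18\,e^{A/8}\,Y^{-3/2}\,(1-\sqrt Y+3Y)\le0 .$$
Both processes are positive. Hence $\QQ[Y^*>y]\le e^{2Y(0)-2y}$ and
$\EE_\QQ[e^{A(\tau)/8}]<\infty$. The speed of $X_{3-j}$ is $2/(X_2-X_1)$, which
is at most a constant times $1/Y$. So $X_{3-j}$ has a finite limit at $T$.
Since also $T\le A(\tau)Y^*$, we see that $R$ is at most a constant times
$1+A(\tau)+Y^*$. This gives the exponential moment.

It remains to show that $X_2-X_1\to0$ at $T$, which also gives $T=\tau$. Let
$U=|X_3-X_j|$ and $D=|X_{3-j}-X_3|$. Then
\begin{equation}\label{UD}
dU=\sqrt{\kappa_j}\,dB+\frac{\kappa_j}2\Big(\frac1U-\frac1{U+D}\Big)dt,\qquad
dD=-\frac{2D\,dt}{U(U+D)} .
\end{equation}
As $t\to T$, both the monotone process $D$ and $Y=|b_j|U+|b_{3-j}|D$ converge.
So $U$ converges, and its limit is $0$ because the solution cannot be continued
past $T$. If $D\equiv0$, we are done. Otherwise, by (\ref{UD}),
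$\log U-\frac{\kappa_j}4\log D$ has no drift on $(0,T)$. A continuous local
martingale cannot tend to $-\infty$, so $D\to0$. $\Box$

\subsection{The end of the trace}
The only boundary point at which $f_T$ could fail to be continuous is $\xi(T)$.
For the two processes this point lies on opposite sides of the support of
$\mu_T$. So each process supplies the continuity that the other lacks.

\begin{Lemma}\label{end}
For $j=1,2$, consider an SLE$(\kappa_j;\vec\rho_j)$ process started at $x_j$
that closes up. Suppose that $f_T$ has the same law for both. Then a.s.\ the
trace $\beta$ of the first process tends to a point of $[x_2,\infty)$ as
$t\to T$. Moreover, $\beta((0,T))$ has the law of the set $\out K(T^-)$ of the
second process.
\end{Lemma}
{\bf Proof.} For either process let
$\del_s=\sqrt{T-s}+\max_{[s,T]}|\xi-\xi(T)|$, which tends to $0$ as $s\to T$.
We have $f_T=f_s\circ f_{s,T}$, where $f_s$ is continuous on $\lin\HH$ and
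$f_{s,T}$ extends to $\{|w-\xi(T)|>c\del_s\}$. So $f_T$ extends continuously to
$\lin\HH\sem\{\xi(T)\}$.

Let $y_-<y_+$ be the extreme points of the support of $\mu_T$. They are
functions of $f_T$. For the first process, $X_2$ increases to $\xi(T)$, so
Proposition \ref{loewner} (b) gives $y_+\le\xi(T)$. Thus $f_T$ a.s.\ extends
continuously to $\HH\cup(-\infty,y_+)$. For the second process we get
$\xi(T)\le y_-$ in the same way, so $f_T$ a.s.\ extends continuously to
$\HH\cup(y_-,\infty)$. Since the two laws agree, $f_T$ a.s.\ extends
continuously to all of $\lin\HH$.

Now consider the first process. Take a rational $s<T$ and a real $y<\xi(s)$.
Since $\kappa_1<4$, the solution $t\mapsto\vphi_{s,t}(y)$ exists on $[s,T)$. It
is decreasing, and $y<X_2(s)<\xi(T)$, so it also exists at time $T$. Therefore
$f_s(y)=f_T(\vphi_{s,T}(y))$, where $y-c\del_s\le\vphi_{s,T}(y)\le y$. Letting
$y\uparrow\xi(s)$, we get
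$$\beta(s)\in f_T\big([\xi(T)-(c+1)\del_s,\ \xi(T)]\big).$$
As $\beta$ is continuous on $[0,T)$, it follows that $\beta(t)\to f_T(\xi(T))$.
This limit lies in $[x_2,\infty)$, because
$f_T(w)=\lim_{t\to T}f_t(w)\in[x_2,\infty)$ for real $w>\xi(T)$. So $\beta$ is
a crosscut of $\HH$, and $K(T^-)=\beta((0,T))$ is its own outer boundary. The
last statement now follows from (\ref{outer}). $\Box$

\section{Comparison of Two SLE Processes}\label{compare}

This section is devoted to the following theorem.

\begin{Theorem}\label{basic}
The map $f_T$ has the same law for the two basic processes.
\end{Theorem}

\subsection{Martingales}
Consider either basic process. For $z$ not yet swallowed, let
$Z_t(z)=\vphi_t(z)-\xi(t)$ and
\begin{equation}\label{h}
h_t(z)=b_3\log\vphi_t'(z)-\sum_{k=1}^3b_k\log(\vphi_t(z)-X_k(t)).
\end{equation}
Since $\sum b_k=0$, this function has a branch that is analytic near $\infty$
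and vanishes there. For real $z<x_1$ we read the logarithms as logarithms of
absolute values. The Loewner equation and It\^o's formula give
$$d\log\vphi_t'=-\frac{2\,dt}{Z^2},\qquad
d\log(\vphi_t-X_k)=-\frac{dX_k}Z\quad(k\ne j),$$
$$d\log(\vphi_t-X_j)=-\frac{dX_j}Z+\Big(2-\frac1{2b_j^2}\Big)\frac{dt}{Z^2}.$$
By the last identity in (\ref{b}), the terms in $dt/Z^2$ cancel in $dh_t$. So
\begin{equation}\label{dh}
dh_t(z)=\frac{dY(t)}{Z_t(z)}=\frac{dB(t)}{Z_t(z)} .
\end{equation}
For large $z$ and $w$, put
$$H_t(z)=\frac{\vphi_t(z)-z}2+h_t(z),\qquad
G_t(z,w)=-\frac12\log\frac{\vphi_t(z)-\vphi_t(w)}{z-w}.$$
From (\ref{dh}) and the Loewner equation,
\begin{equation}\label{dH}
dH_t(z)=\frac{d\til B(t)}{Z_t(z)},\qquad dG_t(z,w)=\frac{dt}{Z_t(z)Z_t(w)} .
\end{equation}
Expand these functions at $\infty$:
$$\frac{\vphi_t(z)-z}2=\sum_{n\ge1}\frac{a_n(t)}{z^n},\qquad
H_t(z)=\sum_{n\ge1}\frac{\eta_n(t)}{z^n},\qquad
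G_t(z,w)=\sum_{m,n\ge1}\frac{\gamma_{m,n}(t)}{z^mw^n}.$$
If we stop when $\sqrt t+\max_k|X_k(t)|$ reaches a given level, then (\ref{dH})
holds on a fixed large circle, and we may compare coefficients. Thus under
$\QQ$ the $\eta_n$ are continuous local martingales with
$\langle\eta_m,\eta_n\rangle=\gamma_{m,n}$.

Given $n_1,\dots,n_d\ge1$, let $\Phi$ be the coefficient of
$\theta_1\cdots\theta_d$ in
$$\exp\Big(\sum_i\theta_i\eta_{n_i}
-\frac12\sum_{i,k}\theta_i\theta_k\gamma_{n_i,n_k}\Big).$$
Explicitly, $\Phi$ is the product $\eta_{n_1}\cdots\eta_{n_d}$ plus all the
terms obtained from it by replacing one or more disjoint pairs of factors
$\eta_m\eta_n$ by $-\gamma_{m,n}$.

\begin{Lemma}\label{wick}
We have
$\displaystyle\EE_\QQ[\Phi(T)]
=\prod_{i=1}^d\Big(\frac1{n_i}\sum_{k=1}^3b_kx_k^{n_i}\Big)$.
\end{Lemma}
{\bf Proof.} The exponential has no drift under $\QQ$, identically in $\theta$,
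so $\Phi$ is a local martingale. It is a polynomial in the $X_k$ and the $a_n$.
By Proposition \ref{loewner} (a) and Cauchy's estimate, $|a_n(t)|$ is at most a
constant times $R^{n+1}$. So $\sup_t|\Phi(t)|$ is bounded by a polynomial in
$R$, and is integrable by Lemma \ref{size}. Hence $\EE_\QQ[\Phi(T)]=\Phi(0)$.
Finally, $\gamma_{m,n}(0)=0$ and $\eta_n(0)=\frac1n\sum_kb_kx_k^n$. $\Box$

\subsection{Moments}

\begin{Lemma}\label{moments}
Every polynomial in $a_1(T),a_2(T),\dots$ has the same $\QQ$-expectation for
the two basic processes.
\end{Lemma}
{\bf Proof.} All quantities in this proof are taken at time $T$. Define the
weight of the monomial $a_{n_1}\cdots a_{n_d}$ to be $n_1+\dots+n_d$. Since
$X_1=X_2=X_3$ and $\sum b_k=0$, the sum in (\ref{h}) vanishes. Therefore
$$H_T(z)=\sum_{n\ge1}\frac{a_n}{z^n}
+b_3\log\Big(1-2\sum_{n\ge1}\frac{n\,a_n}{z^{n+1}}\Big),$$
$$G_T(z,w)=-\frac12\log\Big(1-2\sum_{m,n\ge1}\frac{a_{m+n-1}}{z^mw^n}\Big).$$
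So $\eta_n-a_n$ is a linear combination of monomials of weight less than $n$,
and $\gamma_{m,n}$ is a linear combination of monomials of weight less than
$m+n$. It follows that
$$\Phi=a_{n_1}\cdots a_{n_d}
+(\mbox{a linear combination of monomials of smaller weight}).$$
The coefficients here depend on the process only through $b_3$, so they are the
same for $j=1$ and $j=2$. By Lemma \ref{wick}, so is $\EE_\QQ[\Phi]$. The lemma
follows by induction on the weight. $\Box$

\vskip 3mm

We now use twice the classical fact that a finite measure on $\R^d$ with an
exponential moment is determined by its moments.

\vskip 3mm

\no{\bf Proof of Theorem \ref{basic}.} Let $\mu=\mu_T$. Up to sign, the numbers
$\int y^k\mu(dy)$ are the Laurent coefficients of $f_T=\vphi_T^{-1}$, so they
are universal polynomials in the $a_n(T)$. By Lemma \ref{moments}, for each $d$
the measure $\nu_d=\EE_\QQ[\mu^{\otimes d}]$ on $\R^d$ has the same moments for
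the two processes. Now $\mu$ has mass $2T\le2R^2$ and is supported in
$[-cR,cR]$. So $\nu_d$ has an exponential moment by Lemma \ref{size}. Hence
$\nu_d$ is the same for the two processes.

Let $g$ be a bounded continuous real function. The $d$-th moment of
$\int g\,d\mu$ under $\QQ$ is $\int g^{\otimes d}d\nu_d$. This random variable
is bounded by $2T\sup|g|$, and $\EE_\QQ[e^{T/2}]=e^{Y(0)}<\infty$. So its
$\QQ$-law is the same for the two processes. Since $g$ is arbitrary, the
Cram\'er-Wold theorem shows that the same is true of the $\QQ$-law of $\mu$.
Finally, $d\PP/d\QQ=\exp(\mu(\R)/4-Y(0))$ is the same function of $\mu$ in both
cases, and $\mu$ determines $f_T$. $\Box$

\section{Applications}

\subsection{Duality}\label{dual}
We first add one more force point. This weights both basic processes by the
same function of the final hull.

\begin{Lemma}\label{weight}
Let $p<x_1$ and $C_1\le1/2$. For $j=1,2$, add to the $j$-th basic process a
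force point $p$ with force $C_1(\kappa_j-4)$. Then both new processes close up,
a.s.\ $p$ is not swallowed at or before time $T$, and $f_T$ has the same law
for both.
\end{Lemma}
{\bf Proof.} We work with the basic process. It does not swallow $p$ before
$T$: for $j=1$ because $\kappa_1<4$, and for $j=2$ because $p<x_1$. Put
$p(t)=\vphi_t(p)$ and
$$N(t)=\int_0^t\frac{dB(s)}{\xi(s)-p(s)},\qquad
S(t)=\langle N\rangle_t=-\frac12\log\vphi_t'(p),$$
$$L(t)=\sum_kb_k\log(X_k(t)-p(t)).$$
Regrouping the terms as in (\ref{Y}), we see that $L>0$ on $[0,T)$. By
(\ref{dh}),
\begin{equation}\label{L}
L=L(0)+N-2b_3S .
\end{equation}
Write $N=\ha B(S)$ with a Brownian motion $\ha B$, and let $\sigma$ be the
first zero of $s\mapsto L(0)+\ha B(s)-2b_3s$. Then $S(T)\le\sigma<\infty$, so
$\vphi_t'(p)$ stays bounded away from $0$. The same holds at a fixed point
$p'\in(p,x_1)$. Since
$\vphi_t'(y)=\exp(-2\int_0^tZ_s(y)^{-2}ds)$ is decreasing in $y\in[p,p']$,
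$$\xi(t)-p(t)\ge\vphi_t(p')-\vphi_t(p)\ge(p'-p)\,\vphi_t'(p').$$
So $p$ is not swallowed at time $T$ either. As the process closes up, we get
$L(T)=0$, and therefore $S(T)=\sigma$.

Let $b=2C_1b_3\le b_3$ and $M=\exp(2bN-2b^2S)$. By Girsanov's theorem for
$\ha B$, $\EE[M(T)]$ is the probability that a Brownian motion with drift
$2b-2b_3\le0$ started from $L(0)$ reaches $0$. This probability is $1$. Under
$M(T)\,d\PP$, the process $B$ has drift $2b/(\xi(t)-p(t))$. By (\ref{sde}) and
(\ref{b}), this adds a force $2b/b_j=C_1(\kappa_j-4)$ at $p$. The time $T$ is
still maximal, since $X_2-X_1\to0$. So $M(T)\,d\PP$ is the law of the new
process. By (\ref{L}),
$$M(T)=e^{-2bL(0)}\,\vphi_T'(p)^{\,b(b-2b_3)}.$$
This is the same function of $f_T$ for $j=1$ and $j=2$. Now apply Theorem
\ref{basic}. $\Box$

\begin{Theorem}[Zhan]\label{main}
Let $\kappa>4$ and $\kappa'=16/\kappa$. Let $p_1<x_1<p_3<x_2<p_2$,
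$C_1\le1/2$ and $C_2=1-C_1$. Let $K(t)$, $0\le t<T$, be a chordal
$$\mbox{SLE}\big(\kappa;-\tfrac\kappa2,\,C_1(\kappa-4),\,C_2(\kappa-4),\,
\tfrac12(\kappa-4)\big)$$
process started from $(x_2;x_1,p_1,p_2,p_3)$, and let $\beta(t)$, $0\le t<T'$,
be a chordal
$$\mbox{SLE}\big(\kappa';-\tfrac{\kappa'}2,\,C_1(\kappa'-4),\,
C_2(\kappa'-4),\,\tfrac12(\kappa'-4)\big)$$
trace started from $(x_1;x_2,p_1,p_2,p_3)$. Then a.s.\ $K(T^-)$ is bounded and
$\beta$ is a crosscut of $\HH$, and $\out K(T^-)$ has the same law as
$\beta((0,T'))$.
\end{Theorem}
{\bf Proof.} The map $W(z)=1/(p_2-z)$ sends $p_2$ to $\infty$, and
$$W(\infty)<W(p_1)<W(x_1)<W(p_3)<W(x_2).$$
Take the two processes of Lemma \ref{weight} with $W(p_1)$, $W(x_1)$, $W(p_3)$,
$W(x_2)$ in the roles of $p$, $x_1$, $x_3$, $x_2$. By Lemma \ref{end}, the
trace of the first is a crosscut, and it has the law of the outer boundary of
the final hull of the second. Both final hulls are bounded, and their closures
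miss $(-\infty,W(p_1)]$, which contains $W(\infty)$. So their images under
$W^{-1}$ are bounded, and $W^{-1}$ maps outer boundaries to outer boundaries.
The forces in the theorem add up to $\kappa-6$ and $\kappa'-6$, respectively.
By Proposition \ref{sle} (b), the images of the two processes are time-changes
of the two processes in the theorem. They run for the full lifetime, because
each ends by swallowing a force point. $\Box$

\subsection{Duality in degenerate cases}\label{degen}

\begin{Theorem}\label{main*}
Theorem \ref{main} remains true if we also allow $p_1\in\{-\infty,x_1^-\}$,
$p_2\in\{x_2^+,\infty\}$ and $p_3\in\{x_1^+,x_2^-\}$, in any combination.
\end{Theorem}

The proof above already covers $p_3=x_1^+$ and $p_3=x_2^-$. The cases
$p_1=x_1^-$ and $p_2=x_2^+$ need a limit. A \emph{configuration} $\bx$ is a
list of real numbers $p_1\le x_1\le p_3\le x_2\le p_2$ with $x_1<x_2$, where
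equalities stand for the degenerate positions. By \emph{process $j$} we now
mean the process of Theorem \ref{main} that starts at $x_j$. Its force at $p_j$
is at least $\kappa_j/2-2$, and its force at $p_{3-j}$ is at most
$\kappa_j/2-2$. We keep the notation $X_k$, $U$, $D$, with $x_3=p_3$, and put
$$V=X_2-X_1=U+D,\qquad \Theta(t)=\frac{V(t)}{|\xi(t)-p_j(t)|}\in(0,\infty].$$

\begin{Lemma}\label{small}
For every $\eps>0$ there is $\Lambda$, independent of the configuration, with
the following property. If $\Theta(0)\le1/\Lambda$, then with probability at
least $1-\eps$ the set $K(T^-)$ lies within distance $\Lambda V(0)$ of $x_j$.
\end{Lemma}
{\bf Proof.} By translation, scaling and reflection, assume that $x_j=0$,
$x_{3-j}=1$ and $p_j\le-\Lambda$. The map $z/(1-z/p_j)$ sends $p_j$ to $\infty$
and $1$ into $(0,1)$. Its inverse maps $\{|w|\le\Lambda/2\}$ into
$\{|z|\le\Lambda\}$. So it is enough to show that, when $p_j=\infty$, $x_j=0$
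and $V(0)\le1$, the radius of $K(T^-)$ is tight, uniformly in the remaining
force points.

Let $\lambda=\max\{\kappa_j/2-2,0\}$. Since $U\le V\le|p_{3-j}(t)-\xi(t)|$, the
drift of $V$ is
$$\Big(\frac{\kappa_j}2-2\Big)\Big(\frac1U-\frac1V\Big)
+\frac{C_{3-j}(\kappa_j-4)}{|p_{3-j}(t)-\xi(t)|}
\ \le\ \frac\lambda U=\frac\lambda V+\frac{\lambda D}{UV}.$$
Choose $\alpha\in(0,1)$ such that
$c_0:=\alpha(\kappa_j(1-\alpha)/2-\lambda)>0$. We have $dD=-2D\,dt/(UV)$ and
$V^{\alpha-1}D\le D^\alpha$. By It\^o's formula,
$$V^\alpha+\frac\lambda2D^\alpha+c_0\int_0^tV^{\alpha-2}ds$$
is a nonnegative local supermartingale, with initial value at most
$1+\lambda/2$. Hence $V^*=\sup V$ and $I=\int_0^TV^{\alpha-2}ds$ are uniformly
tight. Now $T\le I\,(V^*)^{2-\alpha}$, and $X_{3-j}$ moves by at most
$2I\,(V^*)^{1-\alpha}$. So $T$ and $\sup|\xi|$ are uniformly tight, and
Proposition \ref{loewner} (a) completes the proof. $\Box$

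\begin{Lemma}\label{close}
For every configuration, process $j$ closes up. Moreover, for every $\del>0$,
the first time $\sigma_\del$ at which $\Theta\le\del$ is a.s.\ less than $T$.
\end{Lemma}
{\bf Proof.} We first show that $\inf_{t<T}\Theta(t)=0$. Since $\Theta$ is a
cross-ratio of $p_j(t)$, $X_1$, $X_2$ and $\infty$, it can be computed after a
M\"obius change of coordinates. Suppose $p_{3-j}\ne x_{3-j}$. Then from any
positive time on we are in the setting of Theorem \ref{main}. In the
coordinates of its proof, $X_1$ and $X_2$ merge away from the other two points.
So $\Theta\to0$.

Suppose $p_{3-j}=x_{3-j}$. Send this point to $\infty$, and let $q(t)$ be the
trajectory of the image of $\infty$. After a reflection if necessary,
$q(t)<p_j(t)<\xi(t)<X_3(t)$ for $t>0$, where $X_3\equiv\infty$ if
$p_3=x_{3-j}$. The difference $X_3(t)-p_j(t)$ increases, so the gaps
$\Delta=\xi(t)-p_j(t)$ and $U=X_3-\xi$ cannot be small together. Both forces
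are at least $\kappa_j/2-2$. So a small gap evolves, up to a bounded drift, as
a multiple of a Bessel process of dimension at least $2$, and does not reach
$0$. Thus the process lives forever in these coordinates, and
$\Delta+U\to\infty$ because its derivative is at least $8/(\Delta+U)$. The
drift of $\Delta$ is
$$\frac{2+C_j(\kappa_j-4)}{\Delta}-\frac{\kappa_j/2-2}{U}.$$
If $\Delta$ were bounded, this drift would eventually be positive. That is
impossible, since Brownian motion is unbounded above. Now
$\Theta=(p_j(t)-q(t))/\Delta$, and the numerator decreases. So
$\inf\Theta=0$.

Return to the original coordinates. Lemma \ref{small}, applied at time
$\sigma_\del$ for small $\del$, shows that $K(T^-)$ is a.s.\ bounded. Then $T$
is finite and $\xi(t)$, $p_j(t)$ are bounded, so $V(\sigma_\del)\to0$ as
$\del\to0$. By Lemma \ref{small} and Proposition \ref{loewner} (a), the
oscillation of $\xi$ on $[\sigma_\del,T)$ tends to $0$ in probability, and
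hence a.s.\ by monotonicity. So $\xi$ converges at $T$. The monotone process
$X_{3-j}$ has the same limit, because $V(\sigma_\del)\to0$. $\Box$

\vskip 3mm

Let $\LL_j(\bx)$ be the law of $f_T$ for process $j$ started from $\bx$. We use
the topology of locally uniform convergence in $\HH$.

\begin{Lemma}\label{cont}
Suppose $\bx^n\to\bx$, and the set of force points located at $x_j$ is the same
for $\bx$ and for every $\bx^n$. Then $\LL_j(\bx^n)\to\LL_j(\bx)$.
\end{Lemma}
{\bf Proof.} By translation we may assume that $x_j$ does not depend on $n$.
Fix $\del$, and run process $j$ from $\bx$. On $[0,\sigma_\del]$, the force
points that did not start at $x_j$ keep a positive distance from $\xi$. If we
start them from their positions in $\bx^n$ instead, their trajectories and the
drift of $\xi$ change by $o(1)$, uniformly on this interval. So the
corresponding Girsanov density tends to $1$ in probability. Hence process $j$
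from $\bx^n$ can be realized so that, with probability tending to $1$, it has
the same driving function on $[0,\sigma_\del]$.

On this event the two final maps have the form $f_{\sigma_\del}\circ g$ and
$f_{\sigma_\del}\circ g_n$. Apply Lemma \ref{small} at time $\sigma_\del$, and
recall that $V(\sigma_\del)\to0$. By Proposition \ref{loewner} (a), $g$ and
$g_n$ tend uniformly to the identity in probability, if we let $n\to\infty$ and
then $\del\to0$. Since $f_{\sigma_\del}$ does not increase hyperbolic distances
in $\HH$, the lemma follows. $\Box$

\vskip 3mm

\no{\bf Proof of Theorem \ref{main*}.} Suppose first that $p_1$ and $p_2$ are
finite. By Lemmas \ref{close} and \ref{end}, it is enough to show that
$\LL_1(\bx)=\LL_2(\bx)$. We use induction on the number of indices
$j\in\{1,2\}$ with $p_j=x_j$. If there is none, the equality was obtained in
the proof of Theorem \ref{main}.

Otherwise choose such a $j$, and run process $j$ up to the positive time
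$t_n=\min\{\sigma_1,1/n\}$. The configuration $\bx^n$ at that time tends to
$\bx$. It has $p_j\ne x_j$, and it has the same force points at $x_{3-j}$ as
$\bx$ does. By the Markov property and the induction hypothesis, the
conditional law of $f_{t_n,T}$ is $\LL_j(\bx^n)=\LL_{3-j}(\bx^n)$. By Lemma
\ref{cont}, this tends to $\LL_{3-j}(\bx)$. On the other hand,
$f_{t_n,T}\to f_T$. So $\LL_j(\bx)=\LL_{3-j}(\bx)$.

If $p_1$ and $p_2$ are both infinite, we have the basic pair, and Theorem
\ref{basic} and Lemma \ref{end} apply. Finally, consider a finite configuration
with $p_i\ne x_i$ for a given $i\in\{1,2\}$. From any positive time on, process
$3-i$ is in the setting of Theorem \ref{main}, so it does not swallow $p_i$,
even at time $T$. Since $\LL_1=\LL_2$, neither does process $i$. We may
therefore send $p_i$ to infinity by Proposition \ref{sle} (b). This gives the
remaining cases. $\Box$

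\vskip 3mm

\no{\bf Remark.} Theorems 5.2--5.4 of \cite{Zhan} are derived there by
specializing the statement of Theorem \ref{main*}. For example, let
$\kappa\ge8$ and $x<0$, and take $x_1=x$, $x_2=0$, $p_1=x^-$, $p_3=x^+$,
$p_2=\infty$ and $C_1=2/(\kappa-4)$. The three forces of process $2$ at $x$
cancel. So the outer boundary of a standard SLE$(\kappa)$ hull, stopped when it
swallows $x$, has the law of an
SLE$(\kappa';-\frac{\kappa'}2,-\frac{\kappa'}2,\frac{\kappa'}2-2)$ trace
started from $(x;0,x^-,x^+)$.

\end{document}
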